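\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ml}{\mathcal}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The Loschmidt echo at and beyond the critical time]{The Quantum Loschmidt echo on flat tori, at and beyond the critical time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the semiclassical limit of the Quantum Loschmidt Echo at the critical time scale on every flat torus, for every size $\eps$ of the perturbation, every continuous potential and every sequence of initial data. Rivi\`ere and Uebersch\"ar had treated smooth potentials on the $2$-torus with $\hbar^2\ll\eps\ll\hbar$. Under non-resonance conditions on the data, we also obtain a formula at every later time scale. For data with a spread momentum and $\eps\ll\hbar$, it shows that the echo stays frozen until the time $\hbar/\eps^2$, then decays according to an explicit law, and is small on average on every much longer time interval.
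\end{abstract}

\maketitle

\section{Introduction}

Let $\IT=\IR^d/\Gamma$, where $\Gamma$ is a lattice and $d\geq1$. Given a real potential $V$, a coupling constant $\eps=\eps_\hbar>0$ and a normalized state $\psi=\psi_\hbar\in L^2(\IT)$, consider the equations
$$i\hbar\partial_tu_\hbar=-\frac{\hbar^2}{2}\Delta u_\hbar,\qquad i\hbar\partial_tu^\eps_\hbar=-\frac{\hbar^2}{2}\Delta u_\hbar^\eps+\eps Vu_\hbar^\eps,\qquad u_\hbar(0)=u_\hbar^\eps(0)=\psi.$$
The fidelity amplitude and the Quantum Loschmidt Echo are
$$A_\hbar(t):=\la u_\hbar^\eps(t),u_\hbar(t)\ra,\qquad \ml E_\hbar(t):=|A_\hbar(t)|^2.$$
Peres~\cite{Pe84} proposed $\ml E_\hbar$ as a measure of the stability of quantum motion and predicted its decay; see~\cite{GPSZ06} for a survey. By Duhamel's formula, the echo stays close to $1$ at times much smaller than the critical time $\tau^c:=\hbar/\eps$.

Rivi\`ere and Uebersch\"ar~\cite[Th.~2.1]{RU17} found the limit of $A_\hbar(t\tau^c)$ on rectangular $2$-tori, for smooth $V$, for data oscillating at the frequency $\hbar^{-1}$ and for $\hbar^2\ll\eps\ll\hbar$. Their appendix covers $\hbar\leq\eps\leq1$, and Zoll manifolds were studied in~\cite{MaRi16}. A striking consequence of their formula is that the echo does not decay at this scale unless the data concentrate along rational directions. This leaves open when, and whether, it decays later.

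Our first result removes the restrictions on the torus, on $\eps$ and on the data, and only requires $V$ to be continuous. The other two results concern later times. There the closest work is that of Prosen and \v Znidari\v c~\cite{PZ03}. By formal semiclassical arguments for integrable systems, they predicted a plateau of the echo, computed its height, and attributed the final decay to second order shifts of the energies. We prove formulae of this kind on flat tori, with no upper bound on the time scale. We are not aware of an earlier proof.

Two-microlocal measures on tori, including operator-valued ones, come from the work of Maci\`a, Anantharaman and Fermanian-Kammerer~\cite{Ma10,AM14,AFM15}. Those papers proceed by successive microlocalizations. We use instead a single compact space of energy differences, in the spirit of the localizations at infinity of~\cite{GI02}. The quasimodes used for long times belong to the non-resonant perturbation theory of periodic operators~\cite{FKT90,BLM19}. The feature needed here is that their error is small \emph{relative to the energy shift}, even for data that leave the resonances arbitrarily slowly.

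\section{Main results}\label{s:main}

The measure $dx$ on $\IT$ has mass one and scalar products are antilinear on the left. We write $e_k(x)=e^{ik\cdot x}$ for $k\in\Gamma^*:=\{k:k\cdot\Gamma\subset2\pi\IZ\}$, $D=-i\nabla$, and $\|\cdot\|_s$ for the norm of $H^s(\IT)$. Limits are taken along a sequence $\hbar\to0^+$. We regard the frequency $n\in\Gamma^*$ as a random variable with law $\IP(n)=|\wh\psi(n)|^2$. A quantity $y_n$ is \emph{bounded in probability} if $\lim_{M\to\infty}\limsup_\hbar\IP(|y_n|>M)=0$.

\subsection{The critical time scale}
Let $\wh\IR=\IR\cup\{\infty\}$ be the one-point compactification. Let $\Omega$ be the set of maps $\om:\Gamma^*\to\wh\IR$ with $\om(0)=0$. It is compact and metrizable for the product topology. The energy differences seen from $n$, in units of $\eps$, define a point $\om_n\in\Omega$:
$$\kappa:=\frac{\hbar^2}{\eps},\qquad\om_n(k):=\frac\kappa2\left(|n+k|^2-|n|^2\right).$$
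Set $\Sigma(\om)=\{k:\om(k)\neq\infty\}$. Let $L^2_\om$ be the closed span of the $e_k$ with $k\in\Sigma(\om)$, and let $V_\om$ be the compression of $V$ to $L^2_\om$.

A sublattice $\Lambda\subset\Gamma^*$, of any rank from $0$ to $d$, is primitive if $\Lambda=\la\Lambda\ra\cap\Gamma^*$, where $\la\Lambda\ra$ is its real span. We denote by $\ml I_\Lambda V$ the average of $V$ under the translations orthogonal to $\Lambda$; it keeps the Fourier coefficients indexed by $\Lambda$. For $\eta\in\la\Lambda\ra$, put $\om_{\Lambda,\eta}(k)=k\cdot\eta$ on $\Lambda$ and $\om_{\Lambda,\eta}(k)=\infty$ elsewhere. We call these points of $\Omega$ \emph{linear}.

For a continuous function $a(x,\om)$ which is a trigonometric polynomial in $x$, define $\Op(a)e_n=a(\cdot,\om_n)e_n$. When $\kappa\to0$, we show in section~\ref{s:measures} that, along a subsequence,
\begin{equation}\label{e:F}
\la\psi,\Op(a)\psi\ra\longrightarrow\int a\,dF
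\end{equation}
for a probability measure $F$ on $\IT\times\Omega$ carried by the linear points. Thus $F$ is a sum of positive measures $F_\Lambda(dx,d\eta)$ on the spaces $\IT\times\la\Lambda\ra$. The data are \emph{non-concentrated} if $F_\Lambda=0$ for all $\Lambda\neq\{0\}$.

\begin{theo}\label{t:critical}
Let $(\eps_\hbar)$ be any positive sequence and $(\psi_\hbar)$ any normalized sequence. There is a subsequence along which $\kappa\to\kappa_0\in[0,\infty]$ and the following holds for every $V\in\ml C^0(\IT,\IR)$, locally uniformly in $t\in\IR$.
\begin{enumerate}
\item If $\kappa_0=0$, then
$$\lim_{\hbar\to0^+}A_\hbar(t\tau^c)=\sum_\Lambda\int_{\IT\times\la\Lambda\ra}e^{i\int_0^t\ml I_\Lambda V(x+s\eta)ds}F_\Lambda(dx,d\eta).$$
\item If $\kappa_0>0$, there are a probability measure $m$ on $\Omega$ and a measurable family of nonnegative operators $\varrho(\om)$ of trace one on $L^2_\om$, both independent of $V$, such that
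$$\lim_{\hbar\to0^+}A_\hbar(t\tau^c)=\int_\Omega\Tr\left(e^{it(\om(D)+V_\om)}e^{-it\om(D)}\varrho(\om)\right)m(d\om).$$
For $m$-a.e.\ $\om$ there is $\theta\in\IR^d$ with the following property. If $\kappa_0<\infty$, then $\Sigma(\om)$ is a primitive sublattice, on which $\om(k)=\frac{\kappa_0}2(|k+\theta|^2-|\theta|^2)$. If $\kappa_0=\infty$, then $\Sigma(\om)$ is a finite subset of the sphere $|k+\theta|=|\theta|$.
\end{enumerate}
\end{theo}

In the setting of~\cite{RU17} one has $\kappa_0=0$ and $F_{\Gamma^*}=0$. For $\Lambda$ of rank one, the measure $\mathbf F^0_\Lambda$ of that paper is the average of $F_\Lambda$ under the translations orthogonal to $\Lambda$. Part (1) then reduces to their theorem. It fails for merely bounded potentials, see Proposition~\ref{p:sharp}.

\subsection{Later time scales}\label{ss:later}
In this paragraph $V$ is smooth and nonconstant, $\eps\to0$, and $|\hbar n|$ is bounded in probability. We normalize $\int V=0$, which does not change $\ml E_\hbar$. Put $\ml K=\{k:\wh V(k)\neq0\}$ and $V_K=\sum_{|k|\leq K}\wh V(k)e_k$. Choose $K=K_\hbar\to\infty$ such that $\|V-V_K\|_d=o(\eps)$, and fix \emph{any} time scale $\tau\gg\tau^c$. Define
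$$\sigma_n=\sum_{k\in\ml K,\,|k|\leq K}\frac{\wh V(k)}{i\kappa\,k\cdot n}e_k,\qquad Q_K(\xi)=\frac12\sum_{k\in\ml K,\,|k|\leq K}\frac{|k|^2|\wh V(k)|^2}{(k\cdot\xi)^2},\qquad q_n=\frac{\tau\eps^2}{\hbar}Q_K(\hbar n),$$
and $Q=Q_\infty$. A vanishing denominator gives the value $+\infty$ to $Q_K$ and to the norms of $\sigma_n$. The non-resonance conditions are:
\begin{itemize}
\item[(H1)] $\lambda_n:=\min_{0<|k|\leq2K}|k\cdot n|/|k|^2\to\infty$ in probability, and $\hbar\tau|k\cdot n|\to\infty$ in probability for each $k\neq0$;
\item[(H2)] $\|\sigma_n\|_{3d+1}$ is bounded in probability.
\end{itemize}
The second half of (H1) follows from the first when $\hbar\tau$ is bounded below.

Under (H1), whatever the behaviour of $\kappa$, the limit~\eqref{e:F} exists along a subsequence for symbols $a(x,\om,q)$ quantized by $\Op(a)e_n=a(\cdot,\om_n,q_n)e_n$. It defines a probability measure $F$ on $\IT\times\Omega\times[0,\infty]$, again carried by the linear points (section~\ref{s:measures}). We work along such a subsequence. Finally, with $1/\infty=0$, set
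$$\sigma(x,\om)=\sum_{k\in\ml K}\frac{\wh V(k)}{i\om(k)}e_k(x),\qquad\Phi(x,\om)=e^{-i\sigma(x,\om)}\int_\IT e^{i\sigma(y,\om)}dy.$$
We say that the echo \emph{decays on the scale} $\tau'$ if
$$\lim_{\hbar\to0^+}\ \sup_{t_0\in\IR}\ \frac1{\tau'}\int_{t_0}^{t_0+\tau'}\ml E_\hbar(t)\,dt=0.$$

\begin{theo}\label{t:later}
Assume \textup{(H1)} and \textup{(H2)}. Then $\Phi$ is defined $F$-a.e.\ and the following holds.
\begin{enumerate}
\item In the weak-$\star$ topology of $L^\infty(\IR_t)$,
\begin{equation}\label{e:later}
\lim_{\hbar\to0^+}A_\hbar(t\tau)=\int_{\{q<\infty\}}e^{itq}\,\Phi(x,\om)\,F(dx,d\om,dq).
\end{equation}
\item If $F\{q=\infty\}=0$ and $F\{\om(k)=c\}=0$ for all $k\neq0$ and $c\in\IR$, then~\eqref{e:later} holds in $L^2_{\rm loc}(\IR)$.
\item If in addition $F\{q=c\}=0$ for all $c$, the echo decays on every scale $\tau'\gg\tau$.
\item If the data are non-concentrated and $F\{q=\infty\}=0$, then $\Phi=1$ $F$-a.e.\ and~\eqref{e:later} holds locally uniformly.
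\end{enumerate}
\end{theo}

For a trigonometric polynomial $V$, we may let $K$ grow arbitrarily slowly. The first half of (H1) then only asks that $|k\cdot n|\to\infty$ in probability for each $k\neq0$. If $\eps\gg\hbar^2$, non-concentration means that $\kappa|k\cdot n|\to\infty$ in probability for each $k\ne0$. It therefore implies (H1) and (H2) for every $\tau\gg\tau^c$. Since $q_n=\hbar\tau\|\nabla\sigma_n\|^2/2$, the echo of such data still tends to $1$ at the Heisenberg time $\tau=\hbar^{-1}$. For these potentials, (H2) can be removed from that time on.

\begin{theo}\label{t:resonant}
Let $V\neq0$ be a real trigonometric polynomial of mean zero. Suppose that $\eps\gg\hbar^2$ and $\tau\geq c/\hbar$ with $c>0$. Put $\ml R=\{\om:\om(k)=0\text{ for some }k\in\ml K\}$.
\begin{enumerate}
\item For any data whose measure~\eqref{e:F} is carried by $\ml R$, the echo decays on the scale $\tau$.
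\item Parts \textup{(1)--(3)} of Theorem~\ref{t:later} hold without \textup{(H2)}, once $F$ is replaced by its restriction to $\{\om\notin\ml R\}$.
\end{enumerate}
\end{theo}

Unlike Theorem~\ref{t:critical}, the long time results do not cover all data: apart from Theorem~\ref{t:resonant}(1), we give no formula when (H1) fails. For general smooth $V$, some quantitative condition is needed to keep the echo frozen after $\tau^c$ (Proposition~\ref{p:sharp}).

\subsection*{Organization of the article}
Section~\ref{s:examples} contains applications and counterexamples. The symbol of the echo operator is computed in section~\ref{s:symbol}, and the limit measures are built in section~\ref{s:measures}. The three theorems are proved in sections~\ref{s:proof1}, \ref{s:proof2} and~\ref{s:proof3}. The appendix records two operator bounds used throughout.

\section{Examples of initial data}\label{s:examples}

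\subsection{States with a spread momentum}
For these states, Peres' prediction holds. When $\eps\ll\hbar$, the decay time is exactly of order $\hbar/\eps^2$.

\begin{prop}\label{p:spread}
Let $V$ be nonconstant and $\eps\to0$. Suppose that the law of $\hbar n$ converges to an absolutely continuous probability measure $\mu$ on $\IR^d$. Assume that either
\begin{itemize}
\item[(a)] $V$ is a trigonometric polynomial, or
\item[(b)] $V$ is smooth and, for some $C$, $|\wh\psi(n)|^2\leq C\hbar^d$ and $\hbar^C\leq\eps\leq C\hbar$.
\end{itemize}
Then the echo decays on every scale $\tau'\gg\hbar\eps^{-2}+\hbar^{-1}$. If $\eps\ll\hbar$, then, locally uniformly in $t$,
$$\lim_{\hbar\to0^+}\ml E_\hbar\left(\frac{t\hbar}{\eps^2}\right)=\left|\int_{\IR^d}e^{itQ(\xi)}\mu(d\xi)\right|^2.$$
\end{prop}

\begin{proof}
We may pass to subsequences, so assume $\hbar/\eps\to c\in[0,\infty]$. If $c=0$, we are in case (a), $\kappa\to0$ and $\kappa n\to0$ in probability. Theorem~\ref{t:resonant}(1) applies.

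Let $c>0$ and $\tau=\hbar/\eps^2$. Then $\hbar\tau$ is bounded below and $q_n=Q_K(\hbar n)$. In case (a), each $|k\cdot\hbar n|^{-1}$ is bounded in probability. This gives (H1) and (H2) for a slowly growing $K$, and $q_n$ converges in law to $Q_*\mu$.

In case (b), take $K=\hbar^{-1/(d+3)}$, so that $\|V-V_K\|_d=\ml O(\hbar^\infty)$. For a unit vector $e$, the set $\{|\hbar n|\leq M,\ |e\cdot n|\leq r\}$ contains at most $C_M(1+r)\hbar^{1-d}$ lattice points. Hence the inequalities
$$|k\cdot\hbar n|\geq\gamma|k|^{-d}\qquad(0<|k|\leq2K)$$
hold outside an event of probability at most $\IP(|\hbar n|>M)+C_M(\hbar K^d+\gamma)$. They imply $\lambda_n\geq\gamma\hbar^{-1}(2K)^{-d-2}\to\infty$, $\|\sigma_n\|_{3d+1}\leq C\eps/(\gamma\hbar)$, and $0\leq(Q_K-Q_L)(\hbar n)\leq C/(\gamma^2L)$ for $L\leq K$. The same three conclusions follow, since $Q_L$ is continuous $\mu$-a.e.\ and increases to $Q$.

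The function $Q$ is finite at Diophantine vectors, positive, and homogeneous of degree $-2$. So $Q_*\mu$ has no atom in $[0,\infty]$. If $c<\infty$, then $\om(k)$ has the atomless law of $c\,k\cdot\xi$. If $c=\infty$, the data are non-concentrated. Now apply Theorem~\ref{t:later}.
\end{proof}

\subsection{Coherent states}
Let $\varphi\in\ml S(\IR^d)$ be normalized in $L^2$, and let $\psi$ be the normalized periodization of $\varphi((x-x_0)/\sqrt\hbar)e^{i\xi_0\cdot x/\hbar}$. By Riemann sums, $\zeta=(\hbar n-\xi_0)/\sqrt\hbar$ converges in law to $|\wh\varphi(\zeta)|^2d\zeta$, with the unitary Fourier transform.

If $V$ is a trigonometric polynomial, $k\cdot\xi_0=0$ for some $k\in\ml K$ and $\eps\gg\hbar^{3/2}$, then $\om_n(k)\to0$ in probability. The echo decays on the scale $\hbar^{-1}$ by Theorem~\ref{t:resonant}. For typical $\xi_0$ we find the decay time $\hbar^{1/2}\eps^{-2}$, which appears in~\cite{PZ03}.

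\begin{prop}
Let $V$ be smooth and nonconstant, and let $\hbar^C\leq\eps\ll\hbar$. Suppose that $|k\cdot\xi_0|\geq\gamma|k|^{-\nu}$ for all $k\neq0$, with $\gamma,\nu>0$. Then the vector $v=-\sum_{k\neq0}|k|^2|\wh V(k)|^2(k\cdot\xi_0)^{-3}k$ is nonzero, and
$$\lim_{\hbar\to0^+}\ml E_\hbar\left(t\hbar^{1/2}\eps^{-2}\right)=\left|\la\varphi,\varphi(\cdot+tv)\ra_{L^2(\IR^d)}\right|^2.$$
\end{prop}

\begin{proof}
We have $v\cdot\xi_0=-2Q(\xi_0)\neq0$. Take $K=\hbar^{-1/(4\nu+8)}$ and restrict $\psi$ to the frequencies with $|\zeta|\leq M$. For these, $|k\cdot\hbar n|\geq\gamma|k|^{-\nu}/2$ when $0<|k|\leq2K$. Thus $\lambda_n\geq c\hbar^{-3/4}$ and $\|\sigma_n\|_{3d+1}=\ml O(\eps/\hbar)$. Lemma~\ref{l:quasimode} below gives $\|e^{g_n}-1\|_d\to0$ and $\|r_n\|_d=\ml O(\eps\hbar^{3/4})$. In units of $\tau^c$ our time scale is $T=\hbar^{-1/2}\eps^{-1}$, so $T\|r_n\|_d\to0$. By~\eqref{e:duhamel} with $a_n=e^{g_n}$, the echo operator acts on these frequencies, up to $o(1)$ in norm, as the multiplier $\exp(it\hbar^{-1/2}Q_K(\hbar n))$. By Taylor's formula,
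$$\hbar^{-1/2}Q_K(\hbar n)=\hbar^{-1/2}Q_K(\xi_0)+v\cdot\zeta+o(1).$$
Letting $M\to\infty$, we obtain the limit $|\int e^{itv\cdot\zeta}|\wh\varphi(\zeta)|^2d\zeta|^2$.
\end{proof}

\subsection{Two counterexamples}

\begin{prop}\label{p:sharp}
Let $\IT=\IR^2/\IZ^2$ and $\hbar^2\ll\eps\ll\hbar$.
\begin{enumerate}
\item There are an open set $U$ of measure less than $1$ and non-concentrated data such that $A_\hbar(t\tau^c)\to e^{it}$ for $V=\one_U$. So Theorem~\ref{t:critical}\textup{(1)} fails for this $V$.
\item Let $V$ be real analytic with $\wh V(k)\neq0$ for all $k\neq0$, and let $\tau\gg\tau^c$. There are non-concentrated plane waves and times $0\le t_\hbar\leq\tau$ with $\ml E_\hbar(t_\hbar)\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take distinct primitive sublattices $\Lambda_j$ of rank one, and smooth normalized functions $\chi_j$ with spectrum in $\Lambda_j$. Let $\psi=\chi_je_n$ with $n\perp\Lambda_j$ and $|\hbar n|\to1$. For fixed $j$, these data have the measure $|\chi_j|^2dx\otimes\delta_{\om_{\Lambda_j,0}}$. Since $\om_{\Lambda_j,0}\to\om_{\{0\},0}$, they become non-concentrated if $j=j(\hbar)\to\infty$ slowly enough.

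For (1), choose $\chi_j$ supported in an open strip $U_j$ with $\sum|U_j|<1$, and let $U=\bigcup U_j$. Then $V\chi_j=\chi_j$ and $\om_n(D)\chi_j=-\kappa\Delta\chi_j/2$, so $A_\hbar(t\tau^c)=e^{it}+\ml O_j(\kappa|t|)$. For (2), take $\chi_j=1$. For fixed $j$, the amplitude $A_\hbar(t\tau^c)$ tends to $\int e^{it\ml I_{\Lambda_j}V}dx$. This tends to $0$ as $t\to\infty$, because $\ml I_{\Lambda_j}V$ is analytic and nonconstant. In both cases, let $j\to\infty$ slowly.
\end{proof}

\section{The symbol of the echo operator}\label{s:symbol}

Set $P_0=-\kappa\Delta/2$, $P=P_0+V$ and $W(t)=e^{itP}e^{-itP_0}$. Then
\begin{equation}\label{e:W}
A_\hbar(t\tau^c)=\la\psi,W(t)\psi\ra,\qquad\left(P-\tfrac\kappa2|n|^2\right)(ae_n)=e_n\,(\om_n(D)+V)a.
\end{equation}
For a compact metric space $X$, let $\ml A(X)$ be the separable Banach algebra of functions $a(x,\zeta)=\sum_ka^k(\zeta)e_k(x)$ with $a^k\in\ml C^0(X)$ and $\|a\|_{\ml A}=\sum_k\|a^k\|_\infty<\infty$. Given points $\zeta_n\in X$, the operator $\Op(a)e_n=a(\cdot,\zeta_n)e_n$ has norm at most $\|a\|_{\ml A}$ by~\eqref{e:bounds}. The next lemma says that $W(t)$ has an exact symbol which does not depend on $\hbar$ or $\eps$.

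\begin{lemm}\label{l:symbol}
Let $V$ be a trigonometric polynomial and $w_t(\cdot,\om):=e^{it(\om(D)+V_\om)}1$. Then $w_t\in\ml A(\Omega)$ and $W(t)=\Op(w_t)$, with $\zeta_n=\om_n$. Moreover,
\begin{equation}\label{e:linear}
w_t(x,\om_{\Lambda,\eta})=e^{i\int_0^t\ml I_\Lambda V(x+s\eta)ds}.
\end{equation}
\end{lemm}

\begin{proof}
Let $J_p(y)=\int e^{is\cdot y}ds$, the integral being over the simplex $\{s\in\IR_+^p:\sum s_j\leq1\}$. Extend $J_p$ by $0$ when some $y_j=\infty$. By the Riemann--Lebesgue lemma, $J_p$ is continuous on $\wh\IR^p$, and $|J_p|\leq1/p!$. For $t\neq0$, the Dyson series reads, with $k_0=0$,
$$w_t(\cdot,\om)=\sum_{p\geq0}(it)^p\sum_{k_1,\dots,k_p}\Big(\prod_{j=1}^p\wh V(k_j-k_{j-1})\Big)J_p\big(t\om(k_1),\dots,t\om(k_p)\big)e_{k_p}.$$
It converges normally in $\ml A(\Omega)$. The identity $W(t)e_n=w_t(\cdot,\om_n)e_n$ follows from~\eqref{e:W}. For $\om=\om_{\Lambda,\eta}$, the function $w_t$ solves $\partial_tw=\eta\cdot\nabla w+i(\ml I_\Lambda V)w$, which gives~\eqref{e:linear}.
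\end{proof}

\section{Construction of the two-microlocal measures}\label{s:measures}

\begin{lemm}\label{l:measure}
Let $\zeta_n\in X$ depend on $\hbar$. Suppose that $\dist(\zeta_{n+l},\zeta_n)\to0$ in probability for each $l\in\Gamma^*$. Along a subsequence, there is a probability measure $F$ on $\IT\times X$ such that
\begin{equation}\label{e:sesqui}
\la\Op(a)\psi,\Op(b)\psi\ra\longrightarrow\int\bar ab\,dF\qquad(a,b\in\ml A(X)).
\end{equation}
Its marginal on $X$ is the limit law of $\zeta_n$.
\end{lemm}

\begin{proof}
Extract a subsequence along which $\la\psi,\Op(a)\psi\ra\to L(a)$ for all $a\in\ml A(X)$. For $a=\alpha(\zeta)e_k$ and $b=\beta(\zeta)e_l$,
$$\|(\Op(a)^*\Op(b)-\Op(\bar ab))\psi\|^2=\sum_n|\alpha(\zeta_{n+l-k})-\alpha(\zeta_n)|^2|\beta(\zeta_n)|^2|\wh\psi(n)|^2\to0.$$
By density, the left side of~\eqref{e:sesqui} tends to $L(\bar ab)$ for all $a,b$. If $a>0$ is a trigonometric polynomial in $x$, then $\sqrt a$ is smooth in $x$ with jointly continuous derivatives. So $\sqrt a\in\ml A(X)$ and $L(a)\geq0$. Since $L(1)=1$, we get $|L(a)|\leq\|a\|_\infty$ for real trigonometric polynomials. The Riesz theorem provides $F$.
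\end{proof}

\begin{rema}\label{r:variants}
The proof applies to bounded sequences of states, the mass of $F$ being the limit of the squared norms. It also applies when the left side of~\eqref{e:sesqui} is averaged over states whose Fourier coefficients have the same moduli. In particular, if $|\wh{\psi'}|\leq|\wh\psi|$, then
\begin{equation}\label{e:sup}
\limsup\|\Op(a)\psi'\|\leq\|a\|_\infty\limsup\|\psi'\|.
\end{equation}
\end{rema}

\subsection{The case $\kappa\to0$}
The lemma applies to $\zeta_n=\om_n$, because $\om_{n+l}(k)-\om_n(k)=\kappa\,k\cdot l$. A limit $\om$ of points $\om_{n_\hbar}$ is a pointwise limit of the linear forms $k\mapsto\kappa\,k\cdot n_\hbar$. These forms converge on the real span of $\Sigma(\om)$. Hence $\om$ is linear, and $F$ is carried by the linear points.

\subsection{The case of assumption (H1)}\label{ss:H1}
Take $\zeta_n=(\om_n,q_n)$. For fixed $l$ and large $\lambda_n$, uniformly in $0<|k|\leq2K$,
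$$k\cdot(n+l)=k\cdot n\,(1+\ml O_l(\lambda_n^{-1})),\qquad\om_{n+l}(k)=\kappa\,k\cdot n\,(1+\ml O_l(\lambda_n^{-1})).$$
Consequently $q_{n+l}=q_n(1+\ml O_l(\lambda_n^{-1}))$. Multiplication by $1+o(1)$ moves the points of $\wh\IR$ uniformly little, so the lemma applies.

Define $\tilde\om_n(k)=\kappa\,k\cdot n$ for $|k|\leq K$ and $\tilde\om_n(k)=\infty$ otherwise. Then $\sigma_n=\sigma(\cdot,\tilde\om_n)$, and $\dist(\tilde\om_n,\om_n)\to0$ as $\lambda_n,K\to\infty$. Thus $\tilde\om_n$ and $\om_n$ have the same limit law. As above, it is carried by the linear points.

\section{Proof of Theorem~\ref{t:critical}}\label{s:proof1}

The subsequence and the limit objects will not depend on $V$. By Duhamel's formula, both sides of each asserted identity are $|t|$-Lipschitz functions of $V\in\ml C^0(\IT,\IR)$. Also, $A_\hbar(t\tau^c)$ is $\|V\|_\infty$-Lipschitz in $t$. We may therefore fix $t$ and assume that $V$ is a trigonometric polynomial. Part (1) is then~\eqref{e:sesqui} with $a=1$ and $b=w_t$, together with~\eqref{e:linear}. From now on $\kappa_0>0$.

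\subsection{The limit points}
Let $\Omega^*$ be the closed set of all subsequential limits of sequences $(\om_{n_\hbar})$. Let $\om$ be such a limit. For $k\in\Sigma(\om)$, the number $k\cdot n_\hbar=\om_{n_\hbar}(k)/\kappa-|k|^2/2$ converges. So the projection of $n_\hbar$ onto the span of $\Sigma(\om)$ has a limit $\theta$. If $\kappa_0<\infty$, then $\om(k)=\kappa_0(k\cdot\theta+|k|^2/2)$ at every lattice point of this span. If $\kappa_0=\infty$, then $k\cdot\theta+|k|^2/2=0$ on $\Sigma(\om)$. This is the description given in the theorem. In both cases, the minimum of $\om$ on $\Sigma(\om)$ is attained on a finite nonempty set.

Put $O_l=\{\om:\om(l)\neq\infty\}$. The change of origin $R_l\om=\om(\cdot+l)-\om(l)$ is a homeomorphism between the open sets $O_l$ and $O_{-l}$. It satisfies $R_l\om_n=\om_{n+l}$, so it preserves $\Omega^*$. Fix a translation invariant total order on $\Gamma^*$. Let $Y$ be the Borel set of those $\om\in\Omega^*$ whose first minimizer is $0$. For $\om\in Y\cap O_l$, the first minimizer of $R_l\om$ is $-l$. Hence
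\begin{equation}\label{e:partition}
\Omega^*=\bigsqcup_{l\in\Gamma^*}R_l(Y\cap O_l).
\end{equation}

\subsection{The operators $\varrho(\om)$}
Along a subsequence, for all $l,k$, the measures $\sum_n\wh\psi(n+l)\overline{\wh\psi(n+k)}\,\delta_{\om_n}$ converge weakly to complex measures $M_{l,k}$. These are carried by $\Omega^*$, have total variation at most $1$, and form a nonnegative matrix. Testing against $b\circ R_l$ with $b\in\ml C^0_c(O_{-l})$ and shifting $n$ gives
\begin{equation}\label{e:cov}
(R_l)_*\left(M_{l,k}|_{O_l}\right)=M_{0,k-l}|_{O_{-l}}.
\end{equation}
Set $m=\sum_lM_{l,l}|_{Y\cap O_l}$. By~\eqref{e:partition} and~\eqref{e:cov}, its mass is $M_{0,0}(\Omega^*)=1$. The measures $M_{l,k}|_{Y\cap O_l\cap O_k}$ form a nonnegative matrix with trace $m$. Their densities $\varrho_{l,k}(\om)$ with respect to $m$ are thus, for $m$-a.e.\ $\om$, the entries of a nonnegative operator of trace one on $L^2_\om$.

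\subsection{Conclusion}
By Lemma~\ref{l:symbol}, \eqref{e:partition} and~\eqref{e:cov},
$$\lim A_\hbar(t\tau^c)=\sum_j\int w_t^j\,dM_{0,j}=\sum_{l,k}\int_{Y\cap O_l}w_t^{k-l}(R_l\om)\,M_{l,k}(d\om).$$
The last integrand vanishes if $k\notin\Sigma(\om)$. Otherwise it equals $\la e_k,e^{it(\om(D)+V_\om)}e^{-it\om(D)}e_l\ra$. Since $\sum_{l,k}\|w_t^{k-l}\|_\infty|\varrho_{l,k}(\om)|\leq\|w_t\|_{\ml A}$, we may sum under the integral and obtain the trace. \qed

\begin{rema}
Part (1) holds, with the same proof, when $-\hbar^2\Delta/2$ is replaced by $H(\hbar D)$, where $H\in\ml C^2(\IR^d,\IR)$ has a bounded Hessian. One takes $\om_n(k)=(H(\hbar n+\hbar k)-H(\hbar n))/\eps$. Then $\om_n(k)=\tau^c\,k\cdot\nabla H(\hbar n)+\ml O_k(\kappa)$ and $\om_{n+l}(k)-\om_n(k)=\ml O_{k,l}(\kappa)$, which is all that was used.
\end{rema}

\section{Proof of Theorem~\ref{t:later}}\label{s:proof2}

Recall that $H^d(\IT)$ and $H^{d+1}(\IT)$ are algebras. Put
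$$T=\frac\tau{\tau^c}\to\infty,\qquad Z_n=\frac\kappa2\|\nabla\sigma_n\|^2=\eps Q_K(\hbar n),\qquad\text{so that }q_n=TZ_n.$$

\subsection{Quasimodes with a small relative error}

\begin{lemm}\label{l:quasimode}
Suppose that $\lambda_n\geq1$ and $\|\sigma_n\|_{3d+1}\leq M$. There are smooth functions $g_n$ and $r_n$ such that $(\om_n(D)+V-Z_n)e^{g_n}=r_ne^{g_n}$ and
$$\|g_n+i\sigma_n\|_{d+1}\leq\frac{C_M}{\lambda_n},\qquad\|r_n\|_d\leq\frac{C_MZ_n}{\lambda_n}+\|V-V_K\|_d.$$
\end{lemm}

\begin{proof}
We have $\om_n(D)e^g=(\om_n(D)g-\frac\kappa2\nabla g\cdot\nabla g)e^g$. Take $g_n=g'+g''$, where
$$g'=-\sum_{0<|k|\leq K}\frac{\wh V(k)}{\om_n(k)}e_k,\qquad p=-\frac\kappa2\nabla g'\cdot\nabla g',\qquad g''=-\sum_{0<|k|\leq2K}\frac{\wh p(k)}{\om_n(k)}e_k.$$
The equation holds with
$$r_n=(V-V_K)+(\wh p(0)-Z_n)-\kappa\nabla g'\cdot\nabla g''-\frac\kappa2\nabla g''\cdot\nabla g''.$$
For $0<|k|\leq2K$, one has $|\om_n(k)|\geq\kappa\lambda_n|k|^2/2$ and $|\kappa\,k\cdot n/\om_n(k)-1|\leq\lambda_n^{-1}$. It follows that
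$$\|g'+i\sigma_n\|_{d+1}\leq\lambda_n^{-1}\|\sigma_n\|_{d+1},\qquad\|g''\|_{d+1}\leq C\lambda_n^{-1}\|\sigma_n\|_{d+1}^2,$$
and
$$\wh p(0)=\frac1{2\kappa}\sum_{0<|k|\leq K}\frac{|k|^2|\wh V(k)|^2}{(k\cdot n)^2-|k|^4/4}=Z_n(1+\ml O(\lambda_n^{-2})).$$
The last two terms of $r_n$ have $H^d$ norm at most $C_M\kappa\lambda_n^{-1}\|\sigma_n\|_{d+1}^3$. By interpolation, and because $\sigma_n$ has mean zero,
\[\kappa\|\sigma_n\|_{d+1}^3\leq\kappa\|\sigma_n\|_1^2\|\sigma_n\|_{3d+1}\leq CMZ_n.\qedhere\]
\end{proof}

\subsection{Propagation at arbitrary time scales}
For a sequence $(z_n)$, let $z_D$ be the corresponding Fourier multiplier. For $\theta\in\ml C^1_c(\IR)$, put $\check\theta(y)=\int\theta(t)e^{ity}dt$ and $\check\theta(\infty)=0$.

\begin{lemm}\label{l:propagation}
Let $a_n,b_n$ be smooth functions, vanishing for all but finitely many $n$, and let $z_n\in\IR$. Suppose that
$$(\om_n(D)+V-z_n)a_n=z_nb_n,\qquad\sup_n\|a_n\|_d=\ml O(1),\qquad\delta:=\sup_n\|b_n\|_d\to0.$$
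Set $W_a(t)=e^{itP}\Op(a)e^{-itP_0}$. Let $S=S_\hbar>0$ be arbitrary and $\|\phi_\hbar\|\leq1$.
\begin{enumerate}
\item In operator norm, $\int\theta(t)W_a(St)dt=\Op(a)\check\theta(Sz_D)+\ml O_\theta(\delta)$.
\item For $R>0$, $\|(W_a(St)-\Op(a)e^{itSz_D})\phi\|\leq C|t|R\delta+C\|\one_{|Sz_D|>R}\,\phi\|$.
\item Suppose that no weak limit point of $\sum_n|\wh\phi(n)|^2\delta_{Sz_n}$ has an atom in $\wh\IR$. Then, for $S'\gg S$,
$$\sup_{t_0\in\IR,\ \|\chi\|\leq1}\ \frac1{S'}\int_{t_0}^{t_0+S'}|\la\chi,W_a(t)\phi\ra|^2dt\longrightarrow0.$$
\end{enumerate}
\end{lemm}

\begin{proof}
By~\eqref{e:W}, $P\Op(a)-\Op(a)(P_0+z_D)=\Op(b)z_D$. Hence
\begin{equation}\label{e:duhamel}
W_a(St)-\Op(a)e^{itSz_D}=\int_0^tW_b(Ss)\,iSz_D\,e^{i(t-s)Sz_D}ds.
\end{equation}
We have $\|W_b\|\leq C\delta$ by~\eqref{e:bounds}, and (2) follows.

Integrating~\eqref{e:duhamel} against $\theta$ gives $\int W_b(Ss)\,h(s,Sz_D)ds$, where $h(s,y)=iy\int_s^{\pm\infty}\theta(t)e^{i(t-s)y}dt$ for $\pm s>0$. An integration by parts shows that $|h|\leq\|\theta\|_\infty+\|\theta'\|_{L^1}$. Moreover $h$ vanishes for $s$ outside a fixed compact set. This proves (1).

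For (3) we use the argument of Wiener's theorem on atomless measures. We may assume that the measures converge to an atomless measure $\nu$ on $\IR$. Fix $N$. Since $W_a(t_0+t)=e^{it_0P}W_a(t)e^{-it_0P_0}$, part (2) gives
$$\la\chi,W_a(t_0+St)\phi\ra=\sum_n\alpha_n\wh\phi(n)e^{itSz_n}+o(1),\qquad\sum_n|\alpha_n|^2\leq C,$$
uniformly in $t_0$, $\chi$ and $t\in[0,N]$. Here $\alpha_n$ depends on $t_0$ and $\chi$. Bound $\one_{[0,N]}(t)$ by $Ce^{-t^2/4N^2}$, and use
$$2|\alpha_n\wh\phi(n)\alpha_{n'}\wh\phi(n')|\leq|\alpha_n\wh\phi(n')|^2+|\alpha_{n'}\wh\phi(n)|^2.$$
The mean square of the sum over $[0,N]$ is then at most
$$C\sup_y\sum_n|\wh\phi(n)|^2e^{-N^2(Sz_n-y)^2}=C\sup_y\int e^{-N^2(y'-y)^2}\nu(dy')+o(1).$$
The last supremum tends to $0$ as $N\to\infty$. It remains to cover an interval of length $S'$ by intervals of length $NS$.
\end{proof}

\subsection{The non-resonant frequencies}
In this paragraph only (H1) is assumed. Fix $M$. Let $\Omega_M$ be the set of odd $\om\in\Omega$ which do not vanish on $\ml K$ and satisfy $\|\sigma(\cdot,\om)\|_{3d+1}\leq M$. It is compact. On it, $\sigma(\cdot,\om)$ is real and depends continuously on $\om$ in $H^{d+1}$. So $|\Phi|\leq1$ there, and the Fourier coefficients of $\Phi$ are continuous and $\ml O_M((1+|k|)^{-d-1})$.

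Extend each coefficient to $\Omega$ by Tietze's theorem, keeping its supremum norm. Then divide the sum by the larger of $1$ and its supremum norm in $x$. This gives $\Phi_M\in\ml A(\Omega)$ with $|\Phi_M|\leq1$ and $\Phi_M=\Phi$ on $\IT\times\Omega_M$.

Let $\ell=\ell_\hbar\to\infty$ so slowly that $\IP(\lambda_n\geq\ell)\to1$ and $\ell^2\|V-V_K\|_d=o(\eps)$. Put
$$G=\{n:\lambda_n\geq\ell,\ |\hbar n|\leq\ell,\ \tilde\om_n\in\Omega_M\}.$$

\begin{prop}\label{p:good}
Let $|\wh{\psi'}|\leq\one_G|\wh\psi|$ and $f_\hbar(t)=\la\psi,W(Tt)\psi'\ra$. For $\theta\in\ml C^1_c(\IR)$,
\begin{equation}\label{e:weak}
\int\theta(t)f_\hbar(t)dt=\la\psi,\Op(\Phi_M\check\theta(q))\psi'\ra+o(1).
\end{equation}
Let $F^M$ be the restriction of $F$ to $\{\om\in\Omega_M\}$. If $F^M$ satisfies the hypotheses of Theorem~\ref{t:later}\textup{(2)}, then $(f_\hbar)$ is relatively compact in $L^2_{\rm loc}$. Under those of \textup{(3)}, the mean square of $f_\hbar$ on intervals of length tending to infinity tends to $0$, uniformly in their position. Under those of \textup{(4)}, $(f_\hbar)$ is relatively compact for locally uniform convergence.
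\end{prop}

\begin{proof}
For $n\in G$ we have $Z_n\geq\eps\|V_K\|^2/(2\ell^2)$. So Lemma~\ref{l:quasimode} gives $\|r_n\|_d=o(Z_n)$, uniformly on $G$. Let $c_n^k$ be the Fourier coefficients of $e^{-g_n}$, and set
$$a_n^{(k)}=\one_G(n)\,c_n^k\,e^{g_n}e_k,\qquad W_k=W_{a^{(k)}}.$$
The $a_n^{(k)}$ sum to $\one_G(n)$, and $e^{\pm g_n}$ are bounded in $H^{d+1}$. Therefore, uniformly in $t$ and $\hbar$,
\begin{equation}\label{e:split}
W(t)\psi'=\sum_{|k|\leq L}W_k(t)\psi'+\ml O_M(L^{-1}).
\end{equation}
Lemma~\ref{l:propagation} applies to $a^{(0)}$ with $z_n=Z_n$. For fixed $k\neq0$,
$$(\om_n(D)+V-\om_n(k))a_n^{(k)}=(Z_n+r_n+\kappa\,k\cdot Dg_n)a_n^{(k)}=\ml O_{M,k}(\kappa)\quad\text{in }H^d,$$
while $|\om_n(k)|\geq\kappa\ell|k|^2/2$ on $G$. So the lemma applies to $a^{(k)}$ with $z_n=\om_n(k)$.

For $k\neq0$ and $n\in G$, we have $|T\om_n(k)|\geq\hbar\tau|k\cdot n|/2$, which tends to infinity in probability. By Lemma~\ref{l:propagation}(1), these terms do not contribute to~\eqref{e:weak}. For $k=0$, we have $a_n^{(0)}=\Phi(\cdot,\tilde\om_n)+o(1)$ in $H^d$ and $\dist(\tilde\om_n,\om_n)\to0$, uniformly on $G$. Thus $\Op(a^{(0)})-\Op(\Phi_M)\one_G(D)\to0$ in norm, and~\eqref{e:weak} follows.

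For the remaining assertions, note that every limit point of $\sum_n|\wh{\psi'}(n)|^2\delta_{(\om_n,q_n)}$ is bounded by the marginal of $F^M$. Fix $k\neq0$, and let $c^k(\om)$ be the $k$-th Fourier coefficient of $e^{i\sigma(\cdot,\om)}$. It is continuous on $\Omega_M$, and $c_n^k=c^k(\tilde\om_n)+o(1)$ on $G$. By~\eqref{e:bounds},
$$\limsup_{\hbar\to0^+}\|\Op(a^{(k)})\one_{|\om_D(k)|>R}\,\psi'\|^2\leq C_{M,k}\int_{\{|\om(k)|\geq R/2\}}|c^k|^2dF^M.$$
This tends to $0$ as $R\to\infty$, because $c^k(\om_{\Lambda,\eta})=0$ for $k\notin\Lambda$. Under the hypotheses of (2), Lemma~\ref{l:propagation}(3) applies to $\phi=\one_{|\om_D(k)|\leq R}\,\psi'$ with $S=1$ and $S'=T$. Under those of (4), this $\phi$ tends to $0$. By~\eqref{e:split}, the function
$$f_\hbar(t)-\la\psi,W_0(Tt)\psi'\ra$$
tends to $0$ in $L^2(t_0,t_0+1)$, uniformly in $t_0$, in the first case. It tends to $0$ uniformly on $\IR$ in the second.

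In both cases $F^M\{q=\infty\}=0$. By Lemma~\ref{l:propagation}(2), $\la\psi,W_0(Tt)\psi'\ra$ is then approximated on compact intervals by the uniformly Lipschitz functions $\la\psi,\Op(a^{(0)})e^{itq_D}\one_{q_D\leq R}\,\psi'\ra$. The error vanishes as $\hbar\to0^+$ and then $R\to\infty$. Both compactness assertions follow. Under the hypotheses of (3), Lemma~\ref{l:propagation}(3) also applies to $a^{(0)}$, with $S=T$ and $\phi=\psi'$. This gives the assertion on mean squares.
\end{proof}

\subsection{Conclusion}
Take $\psi'=\one_G(D)\psi$. By (H2), $\alpha_M:=\limsup_\hbar\|\psi-\psi'\|$ tends to $0$ as $M\to\infty$. Since $\Omega_M$ is closed, paragraph~\ref{ss:H1} gives $F\{\om\notin\Omega_M\}\leq\alpha_M^2$. In particular, $\Phi$ is defined and bounded by $1$ almost everywhere. We have $|A_\hbar(t\tau)-f_\hbar(t)|\leq\|\psi-\psi'\|$ for all $t$. Combining this with~\eqref{e:weak}, \eqref{e:sup} and~\eqref{e:sesqui}, we obtain
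$$\limsup_{\hbar\to0^+}\left|\int\theta(t)A_\hbar(t\tau)dt-\int\check\theta(q)\,\Phi\,dF\right|\leq C_\theta\alpha_M.$$
Letting $M\to\infty$ proves (1). The other assertions of Proposition~\ref{p:good} pass to $A_\hbar(t\tau)$ by the same uniform approximation, and (1) identifies the limit. This proves (2), (3) and (4). \qed

\section{Proof of Theorem~\ref{t:resonant}}\label{s:proof3}

\subsection{Spreading of free waves}
The next lemma expresses the absolute continuity of time-averaged quantum limits, known from~\cite{Bo97,AM14,AFM15}. We deduce it from Theorem~\ref{t:critical}.

\begin{lemm}\label{l:ac}
Let $g$ be a nonconstant real trigonometric polynomial on a flat torus, and let $c>0$. Then
$$\beta_g(\delta):=\sup_{y\in\IR,\ \|v\|=1}\ \frac1c\int_0^c\int_{\{|g-y|\leq\delta\}}|e^{is\Delta/2}v|^2dx\,ds\longrightarrow0\quad\text{as }\delta\to0.$$
\end{lemm}

\begin{proof}
Otherwise there are normalized $v_j$ such that $(\int_0^c|e^{is\Delta/2}v_j|^2ds)dx$ converges to a measure $\nu$ which charges a level set of $g$. Such a set is Lebesgue null. Apply Theorem~\ref{t:critical}(2) to $(v_j)$ with $\kappa=1$, $t=c$ and the potential $\alpha b$, where $b$ is real and continuous. Both sides have first order expansions in $\alpha$, with uniform remainders $\ml O(\alpha^2)$. Comparing them gives
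$$\int b\,d\nu=\Tr(b\bar\varrho),\qquad\bar\varrho=\int_\Omega\int_0^ce^{-is\om(D)}\varrho(\om)e^{is\om(D)}ds\,m(d\om).$$
The operator $\bar\varrho$ is nonnegative and of trace class on $L^2$. Diagonalizing it shows that $\nu$ has a density, a contradiction.
\end{proof}

\subsection{The resonant frequencies}
We keep the assumptions of Theorem~\ref{t:resonant}. Thus $\kappa\to0$ and $T=\tau/\tau^c\geq c/\kappa$. Put $\rho(\om)=\min_{k\in\ml K}|\om(k)|$.

\begin{prop}\label{p:resonant}
Let $\|\phi_\hbar\|\leq1$, and suppose that $\sum_{\rho(\om_n)\geq\gamma}|\wh\phi(n)|^2\to0$ for every $\gamma>0$. Then
$$\sup_{t_0\in\IR,\ \|\chi\|\leq1}\ \frac1T\int_{t_0}^{t_0+T}|\la\chi,W(t)\phi\ra|^2dt\longrightarrow0.$$
\end{prop}

\begin{proof}
By a covering argument we may take $T=c/\kappa$. Choose almost maximizing $t_0$ and $\chi$. Replacing $\phi$ by $e^{-it_0P_0}\phi$ and $\chi$ by $e^{-it_0P}\chi$, we may take $t_0=0$. Pass to a subsequence along which the mean square has a limit $I$.

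Put $u(t)=e^{-itP_0}\phi$ and fix $N$. Then $\la\chi,W(t+s)\phi\ra=\la e^{-itP}\chi,W(s)u(t)\ra$. Bounding the norm of the operator $\frac1N\int_0^N\la W(s)u(t),\cdot\ra W(s)u(t)\,ds$ by its Hilbert--Schmidt norm, we get
$$\left(\frac1N\int_0^N|\la\chi,W(t+s)\phi\ra|^2ds\right)^2\leq\frac1{N^2}\iint_{[0,N]^2}|\la W(s)u(t),W(s')u(t)\ra|^2ds\,ds'.$$
With $v(t)=u(t)\otimes u(t)$, the last integrand is $\la\Op(w_s\otimes w_{s'})v(t),\Op(w_{s'}\otimes w_s)v(t)\ra$.

Apply Remark~\ref{r:variants} on $\IT\times\IT$, with $\zeta_{(n,n')}=(\om_n,\om_{n'})$, to the average of the states $v(t)$ over $t\in[0,T]$. We obtain a positive measure $\mathbf G$ on $(\IT\times\Omega)^2$ of mass at most $1$. It is carried by the pairs of linear points of $\ml R$. Since $N/T\to0$, Jensen's inequality gives
\begin{equation}\label{e:pair}
I^2\leq\int\left|\frac1N\int_0^Nw_s(x,\om)\overline{w_s(x',\om')}\,ds\right|^2d\mathbf G.
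\end{equation}

For linear $\om\in\ml R$, set $U_\om=\sum_{\om(k)=0}\wh V(k)e_k$. This is a nonconstant real trigonometric polynomial, and only finitely many such polynomials occur. By~\eqref{e:linear}, $s\mapsto w_s(x,\om)$ is an absolutely convergent sum of exponentials with frequencies $U_\om(x)+\om(k)$, $k\in\Sigma(\om)$. So the integrand of~\eqref{e:pair}, which is bounded by $1$, tends to $0$ as $N\to\infty$ unless
\begin{equation}\label{e:exception}
U_\om(x)-U_{\om'}(x')=\om'(k')-\om(k)
\end{equation}
for some $k\in\Sigma(\om)$ and $k'\in\Sigma(\om')$. It remains to show that~\eqref{e:exception} defines a $\mathbf G$-null set for fixed $k,k'$.

Let $g(x,x')$ be one of the possible left sides of~\eqref{e:exception}. For $b\in\ml C^0(\Omega^2)$, the function $\Op(b)v(t)$ is the free evolution of $\Op(b)v(0)$ at the time $\kappa t\in[0,c]$. Apply Lemma~\ref{l:ac} to it, with a smooth cutoff in $(x,x')$ between the sets $\{|g-y|\leq\delta\}$ and $\{|g-y|\leq2\delta\}$. In the limit,
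$$\int_{\{|g-y|\leq\delta\}}|b|^2d\mathbf G\leq\beta_g(2\delta)\int|b|^2d\mathbf G\qquad(y\in\IR).$$
This inequality between measures on $\Omega^2$ extends to indicator functions $b$ of Borel sets. Partition the pairs $(\om,\om')$ according to $g$ and to the interval $[j\delta,(j+1)\delta)$ containing $\om'(k')-\om(k)$. Summing over the parts, we find that the set~\eqref{e:exception} has measure at most $\max_g\beta_g(2\delta)$. Let $\delta\to0$.
\end{proof}

\subsection{Conclusion}
Part (1) is Proposition~\ref{p:resonant} with $\phi=\chi=\psi$.

For (2), let $h_\gamma(\om)=h(\rho(\om)/\gamma)$, where $h:[0,\infty]\to[0,1]$ is continuous, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty]$. We have
\begin{equation}\label{e:remainder}
\lim_{\gamma\to0}\limsup_{\hbar\to0^+}\ \sup_{t_0}\int_{t_0}^{t_0+1}|\la\psi,W(Tt)\Op(1-h_\gamma)\psi\ra|^2dt=0.
\end{equation}
Indeed, otherwise a diagonal sequence with $\gamma\to0$ would contradict Proposition~\ref{p:resonant}.

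For fixed $\gamma$, choose $M$ so large that $\Omega_M$ contains every odd $\om$ with $\rho(\om)\geq\gamma/2$. By (H1), the state $\psi'=\one_G(D)\Op(h_\gamma)\psi$ equals $\Op(h_\gamma)\psi+o(1)$. Apply Proposition~\ref{p:good} to it. Since $\Omega_M\cap\ml R=\emptyset$, only the restriction of $F$ to $\{\om\notin\ml R\}$ enters the hypotheses. The right side of~\eqref{e:weak} tends to $\int h_\gamma\check\theta(q)\Phi\,dF$. As $\gamma\to0$, this tends to $\int_{\{\om\notin\ml R\}}\check\theta(q)\Phi\,dF$. Together with~\eqref{e:remainder}, this gives the weak limit, the compactness in $L^2_{\rm loc}$ and the decay. \qed

\appendix

\section{Bounds for the quantization}

For a family $a=(a_n)_{n\in\Gamma^*}$ of functions on $\IT$, we write $\Op(a)e_n=a_ne_n$. Then $\Op(a)\phi=\sum_ke_k\sum_n\wh{a_n}(k)\wh\phi(n)e_n$, so that
$$\|\Op(a)\phi\|\leq\sum_k\Big(\sum_n|\wh{a_n}(k)|^2|\wh\phi(n)|^2\Big)^{1/2}.$$
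Taking the supremum in $n$, or using the Cauchy--Schwarz inequality and $\sum_k(1+|k|^2)^{-d}<\infty$, we get
\begin{equation}\label{e:bounds}
\|\Op(a)\|\leq\sum_k\sup_n|\wh{a_n}(k)|,\qquad\|\Op(a)\phi\|^2\leq C\sum_n\|a_n\|_d^2\,|\wh\phi(n)|^2.
\end{equation}
No regularity with respect to $n$ is required.

\end{document}
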